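# Imaginaries in separably closed and differentially closed fields of characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every imaginary of a separably closed field $K$ is interdefinable with the isomorphism class of a finite-dimensional commutative $K$-algebra. This gives an explicit language in which $\mathrm{SCF}_{p,\infty}$ eliminates imaginaries. The same holds for $\mathrm{DCF}_{p,m}$, using algebras with partially defined derivations. We also show that no finite family of sorts suffices for $\mathrm{SCF}_{p,\infty}$, and that $\mathrm{DCF}_{p,m}$ has imaginaries which do not come from the underlying field.

## 1. Introduction

Fix a prime $p$. Let $\mathrm{SCF}_{p,e}$ be the theory of separably closed fields of characteristic $p$ and imperfection degree $e\le\infty$, in the ring language. Let $\mathrm{DCF}_{p,m}$ be the theory of differentially closed fields of characteristic $p$ with $m\ge1$ commuting derivations.

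### Previous results

Delon [De] proved that for finite $e$ the theory $\mathrm{SCF}_{p,e}$ eliminates imaginaries once a $p$-basis is named, and that $\mathrm{SCF}_{p,\infty}$ does not eliminate imaginaries. Messmer and Wood [MW] proved the same failure for $\mathrm{DCF}_{p,1}$. Bartnick [Ba] showed that even geometric elimination fails, also over a model. Her result covers the theories $\mathrm{SDCF}_{p,\epsilon}$ of separably differentially closed fields introduced by Ino and León Sánchez [IL].

On the positive side, types over real algebraically closed sets are stationary. For $\mathrm{SCF}_{p,\infty}$ this is proved in [Ba], where it is also traced to work of Krupiński. For $\mathrm{DCF}_{p,m}$ it is due to Kowalski, León Sánchez and Martin-Pizarro [KLM].

These results do not say what the imaginaries are. Martin-Pizarro and Ziegler [MZ, §4] record the problem as follows:

> Whether there is an explicit expansion of the language of rings in which $\mathrm{SCF}_{p,\infty}$ has elimination of imaginaries is not yet known.

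We solve this problem and its differential counterpart. The nearest earlier classification I know of concerns a different theory: Pillay [Pi] described the imaginaries of pairs of algebraically closed fields, up to interalgebraicity, by group orbits.

### New results

Let $K$ be a field with commuting derivations $\Delta=\{\partial_1,\dots,\partial_m\}$, where $m=0$ is allowed.

**Definition.** If $m=0$, a *$\Delta$-algebra* is a finite-dimensional commutative unital $K$-algebra $A$, and we put $A^\circ=A$. If $m\geq1$, it is such an algebra together with a $K$-subalgebra $A^\circ$ and derivations $\delta_1,\dots,\delta_m\colon A^\circ\to A$ extending $\partial_1,\dots,\partial_m$. Let $\mathbf A_n$ be the set of isomorphism classes over $K$ of $\Delta$-algebras with $\dim A=n$.

Choose a basis of $A$ extending one of $A^\circ$. A $\Delta$-algebra is then given by finitely many structure constants, and isomorphism is a definable relation on these. So $\mathbf A_n$ is an imaginary sort. Our language consists of the original one, the sorts $\mathbf A_n$, and the maps sending structure constants to isomorphism classes. For example, for $a\notin K^p$ the class of the algebra $K[x]/(x^p-a)$ codes the subfield $K^p(a)$.

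**Theorem A.** *Let $T$ be $\mathrm{SCF}_{p,e}$ with $e\le\infty$, or $\mathrm{DCF}_{p,m}$, or $\mathrm{SDCF}_{p,\epsilon}$. Every imaginary is interdefinable over $\emptyset$ with a single element of some $\mathbf A_n$. Every imaginary sort has a $\emptyset$-definable injection into a finite union of the $\mathbf A_n$. Thus $T$ eliminates imaginaries in these sorts.*

For pure fields there is also a group-theoretic description.

**Theorem B.** *Let $\alpha$ be an imaginary of $K\models\mathrm{SCF}_{p,e}$. There are a finite real tuple $b$ in $\operatorname{acl}(\alpha)$, a closed subgroup scheme $H\le \mathrm{GL}_n$ over $\mathbb F_p(b)$, a power $q$ of $p$, and $g\in \mathrm{GL}_n(K)$ such that $\alpha$ is interdefinable over $b$ with the double coset*
$$H(K)\,g\,\mathrm{GL}_n(K^q).$$

Theorem A is sharp in two respects.

**Theorem C.**

1. *$\mathrm{SCF}_{p,\infty}$ does not eliminate imaginaries in any finite family of imaginary sorts, even after naming parameters.*
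2. *In $K\models \mathrm{DCF}_{p,m}$, the group $K^2/\{(x^p,(\partial_1x)^p):x\in K\}$ has no definable injection, with any parameters, into a set interpretable in the pure field $K$.*

Part 1 parallels a result of Haskell, Hrushovski and Macpherson [HHM] for valued fields.

### Method

Our construction resembles one in [KLM]. There one adjoins $p$-th roots of constants and then their derivatives, and reads forking from the relations among these elements. The roots depend on a choice of $p$-basis, but the resulting condition does not.

We iterate two similar operations without choosing a $p$-basis. We use linear relations over $p$-th powers rather than constants, so that the construction makes sense without derivations. This attaches to every type a tower of finite-dimensional vector spaces, each canonical up to scaling (§3). The relations in the tower, modulo changes of bases, form a canonical base (§4). We encode them in algebras (§5), and code finite sets by direct products (§6). Theorem C(2) uses a construction from [KLM], in which $p$-th roots are given free derivatives.

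The passage from canonical bases and finite sets to elimination of imaginaries is standard and goes back to Poizat [Po]. Plücker coordinates are used for related theories in [MZ]. Reductions between equivalence of forms and isomorphism of algebras are familiar in complexity theory [AS].

## 2. Setting

We prove Theorem A for every complete stable theory $T$ of infinite $\Delta$-fields of characteristic $p$, in the language of $\Delta$-rings, with the following property.

**(Q)** Let $K\prec U$ be models, and let $F,F'$ be $\Delta$-subfields of $U$ containing $K$. If $U$ is separable over both, then every $\Delta$-isomorphism $F\to F'$ over $K$ is elementary.

Recall that $U/F$ is *separable* if elements of $F$ that are linearly dependent over $U^p$ are linearly dependent over $F^p$. Elementary extensions are separable.

The theories in Theorem A are complete and stable and satisfy (Q), by the following results.

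- For $\mathrm{SCF}_{p,e}$, see [De, Proposition 27] and [MZ, §4]. Moreover, separable extensions between models of $\mathrm{SCF}_{p,e}$ are elementary.
- For $\mathrm{DCF}_{p,m}$, see [KLM, Corollary 2.3 and Theorem 3.5]. Here $U/F$ is separable exactly when $F$ is *differentially perfect*, meaning that its field of constants $C_F$ equals $F^p$.
- For $\mathrm{SDCF}_{p,\epsilon}$, completeness, stability and quantifier elimination with differential $\lambda$-functions are [IL, Theorems B and C]. Fields $F$ as in (Q) are closed under those functions.

Let $K$ be a monster model of $T$. Fix an elementary extension $U$ that is $|K|^+$-saturated and strongly $|K|^+$-homogeneous. Definable and algebraic closure are taken in $K^{\mathrm{eq}}$. The letter $\theta$ ranges over monomials in $\partial_1,\dots,\partial_m$, and $\operatorname{ord}\theta$ is the total degree. If $m=0$, the only such monomial is $1$.

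## 3. A canonical tower

A *linear system* is a nonzero finite-dimensional $K$-subspace of $U$. Write $V\sim V'$ if $V'=uV$ for some $u\in U^\times$. The product $VV'$ is the $K$-span of all products $vv'$. It is compatible with $\sim$.

### Adjoining derivatives

Put
$$D(V)=\operatorname{span}_K\{\,vw,\ \ v\,\partial_iw-w\,\partial_iv\ :\ v,w\in V,\ 1\le i\le m\,\}.$$
By the Leibniz rule, it suffices to let $v,w$ run over a basis, and $D(uV)=u^2D(V)$. So $D(V)$ is a linear system whose class depends only on the class of $V$. If $1\in V$, then $D(V)$ contains $V$, $VV$ and each $\partial_iV$.

### Adjoining roots

Inside $U^{1/p}$, put $K'=K^{1/p}$ and $U'=K'U$. Since $U/K$ is separable,
$$U'=K'\otimes_KU.$$
Note also that $(U')^p\subseteq U$.

Let $v_1,\dots,v_n$ be a $K$-basis of $V$, and consider the $U'$-subspace
$$Z=\Big\{z\in (U')^n:\ \sum_i z_i^p\,v_i=0\Big\}.$$
Let $r=\dim Z$. Choose a generator $\omega$ of the line $\bigwedge^rZ\subseteq\bigwedge^r(U')^n$ with one coordinate equal to $1$. If $r=0$, this means $\omega=1$.

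Let $P\subseteq U'$ be the $K'$-span of the coordinates of $\omega$. Let $P^{[p]}$ be the $K'$-span of all products of $p$ elements of $P$. Finally, let $W(V)$ be the smallest $K$-subspace $W\subseteq U$ such that
$$P^{[p]}\subseteq K'\otimes_KW.$$
It is spanned by the coefficients of finitely many generators of $P^{[p]}$ with respect to a $K$-basis of $K'$. In particular it is finite-dimensional.

**Lemma 3.1.** *The space $W(V)$ contains $1$ and has the following properties.*

1. *Its class under $\sim$ depends only on the class of $V$, and not on the choices made.*
2. *Let $F$ be a subfield of $U$ containing $W(V)$. If $f_1,\dots,f_s\in V$ are linearly dependent over $U^p$, then they are linearly dependent over $F^p$.*

*Proof.* Write $W=W(V)$. Since $1\in P$, we have $P\subseteq P^{[p]}\subseteq K'\otimes_K W$. In particular $1\in W$.

(1) Multiplying all $v_i$ by an element of $U^\times$ does not change $Z$. A change of $K$-basis transforms $Z$ by a matrix in $\mathrm{GL}_n(K')$. The induced transformation of $\bigwedge^r(U')^n$ is invertible over $K'$, so it preserves the $K'$-span of the coordinates of a vector. Hence different choices replace $P$ by $uP$ for some $u\in (U')^\times$. Then $P^{[p]}$ is replaced by $u^pP^{[p]}$. Since $u^p\in U^\times$, the space $W$ is replaced by $u^pW$.

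(2) Write $f_i=\sum_j c_{ij}v_j$ with $c_{ij}\in K$. For $u\in U^s$ we have
$$\sum_i u_i^pf_i=0\iff \Big(\sum_i c_{ij}^{1/p}u_i\Big)_j\in Z\iff \Big(\sum_i c_{ij}^{1/p}u_i\Big)_j\wedge\omega=0 .$$
The last condition is a homogeneous linear system in $u$ with coefficients in $K'\otimes_KW$. Expand it in a $K$-basis of $K'$, which is also a $U$-basis of $U'$. For $u\in U^s$ it becomes a homogeneous linear system with coefficients in $W\subseteq F$. If this system has a nonzero solution in $U^s$, it has one in $F^s$. ∎

### The tower

For a tuple $a=(a_1,\dots,a_\ell)$ in $U$, define
$$V_0=K+Ka_1+\dots+Ka_\ell,\qquad V_{j+1}=D(V_j)\,W(V_j).$$
Each $V_j$ contains $1$, and its class depends only on $a$. The construction commutes with automorphisms of $U$ that preserve $K$ setwise. Let $F_a$ be the field generated by all the $V_j$.

**Lemma 3.2.** *$F_a$ is a $\Delta$-subfield of $U$ containing $K$ and $a$, and $U/F_a$ is separable.*

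*Proof.* The space $V_{j+1}$ contains $V_j$, $V_jV_j$, each $\partial_iV_j$, and $W(V_j)$. So $\bigcup_jV_j$ is a $\Delta$-ring with fraction field $F_a$. After multiplication by a common denominator, any finite subset of $F_a$ lies in some $V_j$. Now apply Lemma 3.1(2). ∎

## 4. Canonical bases

Let $\mathfrak p=\operatorname{tp}(a/K)$. Put $y^0=(1,a_1,\dots,a_\ell)$. For $j\ge1$, let $y^j$ be an ordered $K$-basis of $V_j$, of length $n_j$.

Let $Y^j$ be a block of differential indeterminates of the same length as $y^j$, and let $t_0,t_1,\dots$ be differential indeterminates over $U$. Let $I$ be the kernel of the homomorphism of $\Delta$-rings over $K$
$$K\{Y^0,Y^1,\dots\}\longrightarrow U\{t_0,t_1,\dots\},\qquad Y^j\longmapsto t_j\,y^j .$$
We say that $I$ is *attached* to $\mathfrak p$. Give all the variables $\theta Y^j_i$ and $\theta t_j$ degree $1$. The homomorphism is graded, so $I$ is a proper homogeneous ideal.

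The group
$$G=K^\times\times\prod_{j\ge1}\mathrm{GL}_{n_j}(K)$$
acts on $K\{Y^0,Y^1,\dots\}$ by $\Delta$-automorphisms. The first factor rescales $Y^0$, and the others make linear substitutions in the blocks $Y^j$.

**Lemma 4.1.** *The ideals attached to $\mathfrak p$ form a single $G$-orbit. If the same ideal, with the same block sizes, is attached to $\mathfrak p$ and $\mathfrak p'$, then $\mathfrak p=\mathfrak p'$.*

*Proof.* Any two realizations of $\mathfrak p$ are conjugate over $K$, so we may fix $a$. Replacing $y^j$ by $uy^j$, with $u\in U^\times$, composes the homomorphism with the $\Delta$-automorphism $t_j\mapsto ut_j$ of its target. This does not change $I$. For the same reason, the first factor of $G$ fixes $I$. The only remaining choices are the bases of the $V_j$, and these account for the other factors.

Suppose $I$ arises both from $(a,(y^j))$ and from $(a',(y'^j))$. Then there is a $\Delta$-isomorphism over $K$
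$$K\langle t_jy^j:j\ge0\rangle\longrightarrow K\langle t_jy'^j:j\geq0\rangle,\qquad t_jy^j\longmapsto t_jy'^j .$$
Since $1\in V_j$ for all $j$, the field $F_a$ is generated over $K$ by ratios of entries from the same block. The same holds for $F_{a'}$. So the isomorphism maps $F_a$ onto $F_{a'}$. It maps $a_i=t_0a_i/t_0$ to $a'_i$. By Lemma 3.2 and (Q), $\mathfrak p=\mathfrak p'$. ∎

We now truncate. For $d\ge1$ put
$$S^{(d)}=K[\,\theta Y^j_i:\ j\le d,\ \operatorname{ord}\theta\le d\,],\qquad G_d=K^\times\times\prod_{1\le j\le d}\mathrm{GL}_{n_j}(K).$$
By the Leibniz rule, $G$ preserves the graded polynomial ring $S^{(d)}$ and acts on it through $G_d$.

Call an ideal of $S^{(d)}$ *admissible* if it is proper, homogeneous, and contains the part $S^{(d)}_{>d}$ of degree greater than $d$. Such an ideal is determined by a subspace of the finite-dimensional space $S^{(d)}_{\le d}$. So the admissible ideals form an interpretable set, on which $G_d$ acts definably. Define
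$$I_d=(I\cap S^{(d)})+S^{(d)}_{>d},\qquad c_d(\mathfrak p)=\text{the $G_d$-orbit of }I_d .$$
By Lemma 4.1, the imaginary $c_d(\mathfrak p)$ depends only on $\mathfrak p$. Intersecting with $S^{(d)}_{\le d}$ shows that $c_d(\mathfrak p)\in\operatorname{dcl}(c_{d+1}(\mathfrak p))$.

**Proposition 4.2.** *An automorphism $\sigma$ of $K$ fixes $\mathfrak p$ if and only if it fixes every $c_d(\mathfrak p)$.*

*Proof.* Extend $\sigma$ to $U$. Then the ideal $I^\sigma$, obtained by applying $\sigma$ to coefficients, is attached to $\sigma\mathfrak p$. Hence $\sigma c_d(\mathfrak p)=c_d(\sigma\mathfrak p)$, which gives one direction.

Conversely, suppose $\sigma$ fixes every $c_d(\mathfrak p)$. Consider the conditions $gI_d=I_d^\sigma$ on the countably many coordinates of $g\in G$. Each is first-order and satisfiable, and each implies the earlier ones. By saturation they have a common solution $g$. Then $gI=I^\sigma$, and Lemma 4.1 gives $\sigma\mathfrak p=\mathfrak p$. ∎

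## 5. From ideals to algebras

Fix $d\geq 1$ and the block sizes, and write $S=S^{(d)}$. Let $L_r$ be the $K$-span of the variables $\theta Y^j_i$ of $S$ with $\operatorname{ord}\theta\le r$. The group $\mathrm{GL}(L_0)$ acts on $S$ by $g(\theta Y^j_i)=\theta(gY^j_i)$.

List the following subspaces of $L_0$ as $\Lambda_2,\dots,\Lambda_s$:
$$\operatorname{span}_K Y^j\ \ (1\le j\le d),\qquad KY^0_i\ \ (0\le i\le \ell),\qquad K(Y^0_0+Y^0_i)\ \ (1\le i\le\ell).$$
Put $J_k=\Lambda_kS+S_{>d}$. Its degree one part is $\Lambda_k$. Hence an element of $\mathrm{GL}(L_0)$ fixes all of $J_2,\dots,J_s$ if and only if it lies in $G_d$.

Given an admissible ideal $J$, put $J_1=J$ and define
$$B=S/S_{>d+2},\qquad M=\bigoplus_{k=1}^s(S/J_k)^{\oplus 2^k},\qquad A(J)=B\oplus M .$$
Make $A(J)$ an algebra using the $B$-module structure of $M$ and the rule $M^2=0$. Place the generators of the cyclic summands of $M$ in degree $1$. Then $A(J)$ is a finite-dimensional graded local algebra, generated in degree $1$.

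If $m\ge1$, let $A(J)^\circ\subseteq B$ be the subalgebra generated by $L_{d-1}$, and let $\delta_i\colon A(J)^\circ\to B$ be induced by $\partial_i$. This is well defined because $\partial_i$ preserves degrees. In all cases $A(J)$ is a $\Delta$-algebra and $A(J)^\circ$ is local.

**Lemma 5.1.** *The $\Delta$-algebras $A(J)$ and $A(J')$ are isomorphic if and only if $J'\in G_dJ$.*

*Proof.* An element $g\in G_d$ with $gJ=J'$ induces an isomorphism. Conversely, let $\varphi\colon A(J)\to A(J')=B\oplus M'$ be an isomorphism. Write $J'_1=J'$, and $J'_k=J_k$ for $k\geq2$.

*Step 1: we may assume that $\varphi$ is graded.* In either algebra, the $r$-th power of the maximal ideal is the part of degree at least $r$. So we get a graded algebra isomorphism by sending a homogeneous element $x$ of degree $r$ to the degree $r$ component of $\varphi(x)$. The distinguished subalgebras are graded and have the same dimension, and the $\delta_i$ preserve degrees. So the new map is again an isomorphism of $\Delta$-algebras.

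*Step 2: $\varphi(M)=M'$.* Let $y\in B$ and $z\in M$ have degree $1$. Since $S_{>d}$ annihilates $M$, we have $(y+z)^{d+2}=y^{d+2}$. This vanishes exactly when $y=0$. Thus $M$ is the ideal generated by the degree one elements whose $(d+2)$-th power is zero, and likewise for $M'$. So $\varphi(M)=M'$, and $\varphi$ induces a graded automorphism $g$ of $B$.

*Step 3: $g$ comes from $\mathrm{GL}(L_0)$.* This is clear if $m=0$. If $m\ge1$, then $g$ preserves $A(J)^\circ$, hence $L_{d-1}$, and commutes with the $\delta_i$. For $1\le r\le d-1$ we have
$$L_{r-1}=\{y\in L_r:\ \delta_1y\in L_r\}.$$
By descending induction $gL_0=L_0$. Commutation with the $\delta_i$ then gives $g(\theta Y^j_i)=\theta(gY^j_i)$ whenever $\operatorname{ord}\theta\le d$.

*Step 4: $gJ_k=J'_k$ for all $k$.* The map $\varphi\colon M\to M'$ is $g$-semilinear. Hence there is an isomorphism of $B$-modules
$$\bigoplus_k(S/gJ_k)^{\oplus2^k}\cong\bigoplus_k(S/J'_k)^{\oplus2^k}.$$
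Nonzero cyclic modules over the local Artinian ring $B$ are indecomposable and are classified by their annihilators. By the Krull–Schmidt theorem, every ideal $\mathfrak a$ satisfies
$$\sum_{k:\ gJ_k=\mathfrak a}2^k=\sum_{k:\ J'_k=\mathfrak a}2^k.$$
By uniqueness of binary expansions, $gJ_k=J'_k$ for all $k$. The cases $k\ge2$ give $g\in G_d$, and the case $k=1$ gives $gJ=J'$. ∎

The construction $J\mapsto A(J)$ commutes with automorphisms of $K$. So an automorphism fixes the orbit $G_dJ$ if and only if it fixes the class $[A(J)]$. This proves the following.

**Corollary 5.2.** *Each $c_d(\mathfrak p)$ is interdefinable with the class of a $\Delta$-algebra $A$ such that $A^\circ$ is local.*

## 6. Proofs of Theorems A and B

A derivation kills idempotents. So the primitive idempotents of $A^\circ$ split any $\Delta$-algebra into a product of $\Delta$-algebras whose distinguished subalgebras are local. Isomorphisms permute these idempotents. Hence the multiset of isomorphism classes of the factors determines, and is determined by, the class of the product.

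*Proof of Theorem A.* Let $\alpha=f(a)$, where $a$ is a real tuple and $f$ is $\emptyset$-definable. By stability, $\operatorname{tp}(a/\operatorname{acl}(\alpha))$ has an extension $\mathfrak p$ to $K$ that is invariant over $\operatorname{acl}(\alpha)$. By Proposition 4.2, every $c_d(\mathfrak p)$ lies in $\operatorname{acl}(\alpha)$.

An automorphism fixing all the $c_d(\mathfrak p)$ fixes $\mathfrak p$. It therefore fixes $\alpha$, because $\mathfrak p$ contains the formula $f(x)=\alpha$. Since each $c_d(\mathfrak p)$ is definable from the next, $\alpha\in\operatorname{dcl}(c_d(\mathfrak p))$ for some $d$.

By Corollary 5.2, there are a $\Delta$-algebra $A$ with $A^\circ$ local and a $\emptyset$-definable function $h$ such that
$$[A]\in\operatorname{acl}(\alpha),\qquad h([A])=\alpha .$$
Let $[A_1],\dots,[A_r]$ be the distinct conjugates of $[A]$ over $\alpha$. Each $A_i^\circ$ is local, and $h([A_i])=\alpha$. So an automorphism fixes $\alpha$ if and only if it permutes the $[A_i]$. This happens if and only if it fixes $[A_1\times\dots\times A_r]$. That class is therefore interdefinable with $\alpha$.

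By compactness, every imaginary sort can now be partitioned into finitely many $\emptyset$-definable pieces, each with a $\emptyset$-definable injection into some $\mathbf A_n$. The maps $[A]\mapsto[A\times K^j]$ are injective, so we can arrange that different pieces go to different $\mathbf A_n$. ∎

*Proof of Theorem B.* By Theorem A, we may take $\alpha$ to be an orbit $\mathrm{GL}_n(K)\mu$, where $\mu\in K^{n^3}$ is the tuple of structure constants of an algebra. The action of $\mathrm{GL}_n$ is defined over $\mathbb F_p$.

Let $c$ be a canonical parameter, in the algebraically closed field $K^{\mathrm{alg}}$, of the constructible set $O=\mathrm{GL}_n(K^{\mathrm{alg}})\mu$. After applying a power of Frobenius to $c$, we may assume that $c$ lies in $K$. An automorphism of $K$ fixing $\alpha$ extends to $K^{\mathrm{alg}}$ and preserves $O$. So $c\in\operatorname{dcl}(\alpha)$.

The set $O$ has a point $\mu_0=h\mu$ over $\mathbb F_p(c)^{\mathrm{alg}}$. Write $x^{(q)}$ for the coordinatewise $q$-th power. Choose $q$ so large that $b=\mu_0^{(q)}$ is separable over $\mathbb F_p(c)$ and $g=h^{(q)}$ has entries in $K$. Then $b$ is a real tuple in $\operatorname{acl}(\alpha)$, and $g^{-1}b=\mu^{(q)}$. Let $H$ be the stabilizer of $b$. We have
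$$H(K)\,g\,\mathrm{GL}_n(K^q)=\{\gamma\in \mathrm{GL}_n(K):\ \gamma^{-1}b\in(\mathrm{GL}_n(K)\mu)^{(q)}\}.$$
Over $b$, this set determines $\alpha$ and is determined by $\alpha$. ∎

## 7. Finitely many sorts do not suffice

In this section $q$ and $q_0$ denote powers of $p$.

**Lemma 7.1.** *For every $n$ there is $q_0\ge p$ with the following property. Let $L$ be separably closed of characteristic $p$, let $v\in L\setminus L^p$, and let $A,B$ be $L$-algebras of dimension at most $n$. If $A$ and $B$ become isomorphic over some $L(v^{1/q})$, then they become isomorphic over $L(v^{1/q_0})$.*

*Proof.* Suppose not. For each $r\geq1$ choose $(L_r,v_r,A_r,B_r)$ such that the algebras become isomorphic over some $E_r=L_r(v_r^{1/q_r})$ but not over $L_r(v_r^{1/p^r})$. Then $q_r>p^r$. Let $(L,v,A,B,E)$ be a nonprincipal ultraproduct of these data. The field $E$ contains the separably closed field $L_\infty=\bigcup_sL(v^{1/p^s})$.

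Extend $\{v\}$ to a $p$-basis $\{v\}\sqcup\Gamma$ of $L$. Then $L_\infty=L_\infty^p(\Gamma)$. If a finite tuple $(v_r,\gamma)$ is $p$-independent in $L_r$, then $(v_r^{1/q_r},\gamma)$ is $p$-independent in $E_r$. By Łoś's theorem, $\Gamma$ is $p$-independent in $E$. So $\Gamma$ is a $p$-basis of $L_\infty$ that remains $p$-independent in $E$, and $E/L_\infty$ is separable.

A separably closed field is existentially closed in every separable extension. Since $A$ and $B$ are isomorphic over $E$, they are isomorphic over $L_\infty$, and hence over some $L(v^{1/p^s})$. This field is the ultraproduct of the fields $L_r(v_r^{1/p^s})$. So $A_r$ and $B_r$ are isomorphic over $L_r(v_r^{1/p^s})$ for some $r\ge s$, a contradiction. ∎

*Proof of Theorem C(1).* Suppose finitely many sorts suffice over a small model $k\prec K$. By Theorem A, there is $n$ such that every imaginary is interdefinable over $k$ with a tuple of classes of algebras of dimension at most $n$. Take $q_0$ from Lemma 7.1 and put $q=pq_0$.

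If a finite tuple $t$ is $p$-independent over $k$ in $K$, then it is algebraically independent over $k$ and $K/k(t)^{\mathrm{sep}}$ is separable. Hence $k(t)^{\mathrm{sep}}\prec K$. Choose $a,x\in K$ that are $p$-independent over $k$, and consider the imaginary $\alpha=a+K^q$.

Let $c\in\operatorname{dcl}(k,\alpha)$ be the class of an algebra of dimension at most $n$. Write $c=f(a)$, where $f$ is $k$-definable and constant on cosets of $K^q$. We claim that
$$f(a)=f(a+x^{q_0}).\tag{$*$}$$

Represent $c$ by an algebra $A$ over the model $k(a)^{\mathrm{sep}}$. Put $v=x^q$ and $L=k(a,v)^{\mathrm{sep}}$, so that $v\notin L^p$. Choose a $k$-isomorphism
$$\tau\colon k(a)^{\mathrm{sep}}\to k(a+v)^{\mathrm{sep}}\subseteq L,\qquad \tau a=a+v .$$
It is elementary, so $[\tau A]=f(a+v)=f(a)=[A]$. Thus $A$ and $\tau A$ are isomorphic over the model $k(a,x)^{\mathrm{sep}}=L(v^{1/q})$. By Lemma 7.1 they are isomorphic over $L(v^{1/q_0})=k(a,x^p)^{\mathrm{sep}}$.

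Let $\rho\colon k(a,x^p)^{\mathrm{sep}}\to k(a,x)^{\mathrm{sep}}$ be an isomorphism over $k(a)^{\mathrm{sep}}$ with $\rho(x^p)=x$. Applying $\rho$ gives $A\cong\rho\tau A$ over $K$. The map $\rho\tau$ sends $a$ to $a+x^{q_0}$ and has image $k(a+x^{q_0})^{\mathrm{sep}}\prec K$, so it is elementary. This proves $(*)$.

There is an automorphism over $k$ sending $a$ to $a+x^{q_0}$. By $(*)$ it fixes every such $c$. It moves $\alpha$, because $x^{q_0}\notin K^q$. This contradicts the choice of $n$. ∎

## 8. The derivations are needed

Let $K$ be a monster model of $\mathrm{DCF}_{p,m}$. We use the following facts from [KLM, §2] and [Ko, Chapter II].

- The theory is model complete, $C_K=K^p$, and the underlying field is a model of $\mathrm{SCF}_{p,\infty}$.
- Every $\Delta$-subfield $F$ is linearly disjoint from $C_K$ over $C_F$.
- Differential perfectness is preserved by adjoining differential indeterminates and by taking separable closures.
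- If $L\subseteq K$ is small and differentially perfect, then every small $\Delta$-field extension of $L$ is separable over $L$ and embeds in $K$ over $L$.

*Proof of Theorem C(2).* Suppose such an injection exists. By Theorem A for $\mathrm{SCF}_{p,\infty}$, there is a map $f$ from $K^2$ to isomorphism classes of ordinary finite-dimensional algebras, definable over a small model $k$, whose fibres are the cosets of
$$H=\{(w^p,(\partial_1w)^p):w\in K\}.$$
We will take an isomorphism witnessing an equality of values of $f$, and change the derivations while keeping that isomorphism.

*Step 1: two models.* Choose $a,b$ differentially independent over $k$, and a small model $M$ containing $k,a,b$. Choose $x$ differentially transcendental over $M$. Put
$$z=\partial_1x,\qquad a_1=a+x^p,\qquad b_1=b+z^p .$$
The proper derivatives of $a_1,b_1$ are those of $a,b$, and $x^p,z^p$ are algebraically independent over $M$. So $a_1,b_1$ are differentially independent over $k$. The fields
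$$k_0=k\langle a,b\rangle^{\mathrm{sep}},\qquad k_1=k\langle a_1,b_1\rangle^{\mathrm{sep}},\qquad L=M\langle x\rangle^{\mathrm{sep}}$$
are differentially perfect, and $k_1\subseteq L$. Choose a $\Delta$-isomorphism $k_0\to k_1$ over $k$ sending $(a,b)$ to $(a_1,b_1)$.

The extension $M/k_0$ is regular. So the tensor product $L\otimes_{k_0}M$, formed using $k_0\to k_1\subseteq L$, is a domain. Embed its fraction field in $K$ over $L$. This gives an elementary embedding $\sigma\colon M\to K$ over $k$ with $\sigma(a,b)=(a_1,b_1)$, such that $M_1=\sigma M$ is linearly disjoint from $L$ over $k_1$. Put $F=LM_1$.

*Step 2: $x$ does not lie in the compositum $K^pMM_1$.* For $r\geq0$, let $D_r$ be the derivation of $L$ over $M$ sending $\partial_1^rx$ to $1$ and every other $\theta x$ to $0$. It kills $M(x^p,z^p)$ and hence $k_1$. So it extends to a derivation of $F$ killing $M_1$. We have
$$D_r=D_{r+1}\partial_1-\partial_1D_{r+1}\quad\text{on }F.$$
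Indeed, both sides are derivations that agree on $M$, $M_1$ and all $\theta x$, and $F$ is separably algebraic over the field these generate.

Let $c\in C_F$. Then $D_rc=-\partial_1D_{r+1}c$ for all $r$. Also $D_rc=0$ for large $r$, because $c$ is separably algebraic over $MM_1$ together with finitely many $\theta x$. By descending induction, $D_0c=0$.

Thus $D_0$ is $C_F$-linear. It extends to a derivation of $FK^p=F\otimes_{C_F}K^p$ that kills $K^pMM_1$ and sends $x$ to $1$. This proves Step 2.

*Step 3: free derivatives.* Represent $f(a,b)$ by an algebra $A$ over $M$. Then $\sigma A$ represents $f(a_1,b_1)=f(a,b)$. So $A$ and $\sigma A$ are isomorphic over a small model $N\supseteq F$.

By Step 2, $x$ belongs to a $p$-basis $\Gamma$ of $N$ over $MM_1$. As in the proof of the extension property in [KLM, Theorem 3.5], we give its elements free derivatives. Adjoin indeterminates to form
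$$\widetilde N=N(\gamma_\theta:\ \gamma\in\Gamma,\ \theta\ne1),$$
and write $\gamma_1=\gamma$. A derivation $N\to\widetilde N$ killing $MM_1$ can be prescribed arbitrarily on $\Gamma$. By adding such derivations to the $\partial_i$ and extending to the new indeterminates, we get derivations $\widetilde\partial_i$ of $\widetilde N$ with
$$\widetilde\partial_i=\partial_i\ \text{ on }MM_1,\qquad \widetilde\partial_i\gamma_\theta=\gamma_{\partial_i\theta}.$$
Their commutators kill $MM_1$, $N^p$ and all the $\gamma_\theta$. These generate $\widetilde N$, so the $\widetilde\partial_i$ commute.

Let $\iota$ be a $\Delta$-embedding of $(\widetilde N,\widetilde\partial_1,\dots,\widetilde\partial_m)$ into $K$ over $M$. Then $\iota\sigma\colon M\to K$ is a $\Delta$-embedding over $k$, and hence is elementary. Applying $\iota$ to the isomorphism $A\cong\sigma A$ gives
$$f(a,b)=[A]=[\iota\sigma A]=f\big(a+(\iota x)^p,\ b+(\iota z)^p\big).$$
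So $((\iota x)^p,(\iota z)^p)\in H$, which means $\iota z=\partial_1(\iota x)=\iota(x_{\partial_1})$. Hence $z=x_{\partial_1}$. This is impossible, since $z\in N$ and $x_{\partial_1}$ is transcendental over $N$. ∎
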